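\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hnu}{\hat\nu}
\newcommand{\G}{\vec{\mathbb{G}}_n}
\newcommand{\past}{\mathrm{past}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof for the diameter of the directed configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Perarnau found the limit in probability of the diameter of the directed
configuration model on $n$ nodes divided by $\log n$. We give a short, self-contained
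proof of their theorem. It follows the function $zx^{z-1}$ of the size $z$ of the
breadth-first frontier, and uses neither a coupling with a branching process nor a limit
theorem for one. It also dispenses with the second moments of the in- and out-degree,
and allows their product to have infinite mean.
\end{abstract}

\section{Introduction and notations}

\subsection{The directed configuration model}

Give each node $v\in[n]$ a set of $d_v^-$ \emph{heads} and a set of $d_v^+$ \emph{tails},
where $\sum_v d_v^-=\sum_v d_v^+=m$. Pair the tails with the heads by a uniformly random
bijection, and read each pair as an edge directed from the node of the tail to the node of
the head. The resulting multigraph $\G$ is the \emph{directed configuration model}. Its
diameter $\diam(\G)$ is the largest finite directed distance between two nodes.

Let $n_{k,\ell}$ count the nodes with $(d_v^-,d_v^+)=(k,\ell)$, and put
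$\nu_n=m^{-1}\sum_v d_v^-d_v^+$. We work under the following hypothesis.

\begin{condition}\label{cond}
There is a random pair $D=(D^-,D^+)$ of non-negative integers such that, as $n\to\infty$,
\begin{enumerate}[(i)]
\item $n_{k,\ell}/n\to\lambda_{k,\ell}:=\Pp\{D=(k,\ell)\}$ for all $k,\ell\ge0$;
\item $m/n\to\lambda:=\E[D^-]=\E[D^+]\in(0,\infty)$;
\item $\nu_n\to\nu:=\E[D^-D^+]/\lambda\in(0,\infty]$.
\end{enumerate}
\end{condition}

Define two probability generating functions by
\[
 h_+(x)=\frac1\lambda\,\E\bigl[D^-x^{D^+}\bigr],\qquad
 h_-(x)=\frac1\lambda\,\E\bigl[D^+x^{D^-}\bigr].
\]
Let $\rho_\pm$ be the smallest fixed point of $h_\pm$ in $[0,1]$, and set
\[
 \hnu_\pm=h_\pm'(\rho_\pm),\qquad
 \tau_\pm=\frac1{\log(1/\hnu_\pm)},\qquad \tau=\frac1{\log\nu},
\]
where $\tau_\pm=0$ if $\hnu_\pm=0$, and $\tau=0$ if $\nu=\infty$.

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond}.
\begin{enumerate}[\normalfont(i)]
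\item If $1<\nu\le\infty$, then $\diam(\G)/\log n\to\tau_++\tau_-+\tau$ in probability.
\item If $0<\nu<1$, then $\diam(\G)/\log n\to1/\log(1/\nu)$ in probability.
\end{enumerate}
\end{thm}

\begin{rem}
This is the main theorem of Cai and Perarnau~\cite{CP}, under weaker hypotheses. Their
survival probabilities $s_\pm$ equal $1-\rho_\pm$, so their $\hnu_\pm$ agree with ours.
They assume in addition that $\nu<\infty$ and that the second moments of the in- and
out-degree converge to the finite values $\E[(D^\pm)^2]$. They also ask whether
$\nu<\infty$ can be dropped, and Theorem~\ref{thm:main} shows that it can.
\end{rem}

The proof comes from one identity. Put $V_x(z)=zx^{z-1}$. If $(Z_t)$ is a branching
process with offspring generating function $h$, then differentiating
$\E[x^{Z_{t+1}}\mid Z_t]=h(x)^{Z_t}$ gives
\begin{equation}\label{eq:idea}
 \E[V_x(Z_{t+1})\mid Z_t]=h'(x)\,V_{h(x)}(Z_t).
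\end{equation}
At the fixed point $x=\rho$, the mean of $V_x(Z_t)$ is multiplied by exactly
$\hnu=h'(\rho)$ in each generation. We move $x$ slightly off the fixed point. Just above
$\rho$ we have $h(x)<x$, and \eqref{eq:idea} yields a supermartingale. Just below $\rho$
we have $h(x)>x$, and it yields a submartingale. These inequalities are strict, so they
survive an error of $o(1)$ in the law of every offspring variable. They can therefore be
applied directly to breadth-first search in $\G$. Together they show that a neighbourhood
stays small but non-empty for $t$ generations with probability roughly $\hnu^t$, which is
the heart of the theorem.

\subsection{Previous results on distances in configuration models}

In the undirected setting, the diameter was found by Bollob\'as and Fernandez de la
Vega~\cite{BF} for random regular graphs and by Fernholz and Ramachandran~\cite{FR} for
general sparse degree sequences. Bollob\'as, Janson and Riordan~\cite{BJR} treated
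inhomogeneous random graphs, and Riordan and Wormald~\cite{RW} obtained much sharper
results for the binomial random graph. Addario-Berry, Reed and Yap~\cite{ARY} recently
bounded the order of the diameter for very general degree sequences. For digraphs,
Addario-Berry, Balle and Perarnau~\cite{ABP} dealt with the $r$-out model, and Caputo and
Quattropani~\cite{CQ} with bounded degrees that are all at least two. Van der Hoorn and
Olvera-Cravioto~\cite{HO} studied typical distances, allowing infinite variance.

The only earlier proof we know at the generality of~\cite{CP} is the one given there. It
adapts the method of~\cite{RW}. Rare events for branching processes are estimated using
the theorems of Kesten--Stigum, Seneta and Pakes together with duality. The estimates are
carried to the graph by comparing it, tree by tree, with two perturbed branching
processes, and a separate concentration argument with truncated degrees handles the later
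growth. Here all of this is replaced by Lemmas~\ref{lem:step}--\ref{lem:growth} and
Propositions~\ref{prop:upper} and~\ref{prop:lower}. No result of~\cite{CP} is used.

Several ingredients are borrowed. The overall plan, in which two neighbourhoods stay thin,
then grow, then meet, is that of~\cite{FR,BJR,RW,CP}, and the meeting argument goes back
at least to~\cite{BF}. The search for thin neighbourhoods by repeated trials is
from~\cite{CP}. Path counting is standard; see~\cite{vdH,CP}. The function
$z\rho^{z-1}$ is the classical one that defines the $Q$-process~\cite[Chapter~I]{AN}, and
iterating generating functions is the usual approach to small values of a branching
process; see~\cite{FW}. Our contribution is to use $V_x$ on the graph itself, with $x$ on
either side of $\rho$, and the shorter argument that results.

\subsection{Organisation of the paper}

Section~\ref{sec:size} lists some properties of $h_\pm$ and $V_x$.
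Section~\ref{sec:explore} defines the exploration and proves the inequalities that control
it. Section~\ref{sec:thin} applies them to thin neighbourhoods, and
Section~\ref{sec:dist} bounds distances between sets of half-edges. We deduce
Theorem~\ref{thm:main} in Section~\ref{sec:diam} and give an example in
Section~\ref{sec:app}. Throughout, $n$ is sufficiently large, and \emph{whp} means with
probability tending to one.

\section{Size-biased distributions}\label{sec:size}

Reversing all edges exchanges the signs $+$ and $-$. We therefore state results in the
forward direction, writing $h,\rho,\hnu$ for $h_+,\rho_+,\hnu_+$, and use their backward
versions freely.

Let $\xi$ have generating function $h$, so that
$\Pp\{\xi=\ell\}=\sum_k k\lambda_{k,\ell}/\lambda$ and $\E[\xi]=\nu$. We have $h(x)>x$ on
$[0,\rho)$. If $\nu<1$, convexity gives $\rho=1$ and $\hnu=\nu$. If $\nu>1$, then $h$ is
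strictly convex, so $\rho<1$, $\hnu<1$, and $h(x)<x$ on $(\rho,1)$.

For $x\in[0,1)$ we use the conventions $0^0=1$, $V_x(0)=0$ and $x^\infty=V_x(\infty)=0$.
Then $\E[V_x(\xi)]=h'(x)$, and
\begin{equation}\label{eq:V}
 x^z\le V_x(z)\le 1+x+\dots+x^{z-1}\le\frac1{1-x}\qquad(1\le z<\infty).
\end{equation}
For non-negative integers $X_1,\dots,X_z$, the product rule gives
\begin{equation}\label{eq:product}
 V_x(X_1+\dots+X_z)=\sum_{i=1}^z V_x(X_i)\prod_{j\ne i}x^{X_j}.
\end{equation}

\section{Exploring the graph}\label{sec:explore}

\subsection{The exploration process}

We reveal the pairing by \emph{queries}: choose a half-edge on the basis of what is known,
and look at its partner. Let $H$ be the set of edges revealed so far, and call the
half-edges outside $H$ \emph{free}. Given the past, the free half-edges are paired
uniformly. We write $\Pp_H$ and $\E_H$ for this conditional law and its expectation.

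The \emph{exploration} from a set $A_0$ of free tails, given $H$ and with \emph{cap} $K$,
runs as follows. A node is \emph{fresh} as long as none of its half-edges belongs to $A_0$
or to a revealed edge, including the edges of $H$. In round $t\ge1$ we query the tails of
$A_{t-1}$ one by one in a fixed order, and each query is a \emph{step}. If a step hits a
node that was fresh just before it, all tails of that node are put into $A_t$. Otherwise
the step is a \emph{collision} and adds nothing. The exploration \emph{expands}, and stops,
at the first $t\ge0$ with $|A_t|\ge K$. Put
\[
 Z_t=\begin{cases}\infty&\text{if the exploration has expanded by time }t,\\
 |A_t|&\text{otherwise,}\end{cases}
\]
and let $\cF_t$ be the history of the first $t$ rounds. The sets $A_t$ are disjoint, and
both $0$ and $\infty$ are absorbing for $Z_t$. Only two caps will be used:
\[
 \omega=\lceil\log^2n\rceil\qquad\text{and}\qquad M=\lceil\sqrt n\log n\rceil .
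\]
We always assume that $|H|\le n/\log n$ and that at most $\log^2n$ rounds are run. At
every step, the number of nodes that are not fresh is then at most
$N=2n/\log n+2M\log^2n+M=o(n)$. All estimates below are uniform in $H$, in $A_0$ and in
the history.

\begin{lemma}\label{lem:step}
Let $X$ be the number of tails added in a step, and let $I$ indicate that the step is not
a collision. For every fixed bounded function $F$, both $\E[F(X)\mid\past]$ and
$\E[IF(X)\mid\past]$ equal $\E[F(\xi)]+o(1)$.
\end{lemma}

\begin{proof}
The step picks one of at most $m$ free heads uniformly, and the heads of fresh nodes are
free. So for fixed $\ell$ and $R$,
\[
 \Pp\{I=1,\,X=\ell\mid\past\}\ge\frac1m\sum_{k\le R}k(n_{k,\ell}-N)
 \longrightarrow\frac1\lambda\sum_{k\le R}k\lambda_{k,\ell}.
\]
As $R$ is arbitrary, the left side is at least $\Pp\{\xi=\ell\}-o(1)$ for each $\ell$.
The numbers $\Pp\{\xi=\ell\}$ sum to one, so the conditional law of $(I,X)$ is within
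$o(1)$ of the law of $(1,\xi)$ in total variation.
\end{proof}

\subsection{Inequalities for the frontier}

\begin{lemma}\label{lem:drift}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item If $\nu>1$ and $\beta>\hnu$, there is a constant $x\in(\rho,1)$ such that
\[
 \E[V_x(Z_{t+1})\mid\cF_t]\le\beta V_x(Z_t).
\]
\item If $0<\beta<\hnu$, there is a constant $x\in[0,1)$ such that, when $Z_t<\infty$,
\[
 \E\bigl[V_x(|A_{t+1}|)\,\mathbf 1\{\text{no collision in round }t+1\}\bigm|\cF_t\bigr]
 \ge\beta V_x(Z_t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $0<Z_t=z<\infty$. Let $(I_i,X_i)$, $1\le i\le z$, be the outcomes of
the steps of round $t+1$, so that $|A_{t+1}|=X_1+\dots+X_z$.

(i) Choose $x\in(\rho,1)$ with $h'(x)<\beta$. Since $h(x)<x$, Lemma~\ref{lem:step} gives
\[
 \E[x^{X_i}\mid\past]\le x,\qquad \E[V_x(X_i)\mid\past]\le\beta .
\]
By successive conditioning, each of the $z$ terms in~\eqref{eq:product} has conditional
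mean at most $\beta x^{z-1}$. Finally, $V_x(Z_{t+1})\le V_x(|A_{t+1}|)$.

(ii) If $\rho>0$, choose $x\in(0,\rho)$ with $h'(x)>\beta$, and recall that $h(x)>x$. If
$\rho=0$, take $x=0$. In both cases Lemma~\ref{lem:step} gives
\[
 \E[I_ix^{X_i}\mid\past]\ge x,\qquad \E[I_iV_x(X_i)\mid\past]\ge\beta ,
\]
the first inequality being trivial for $x=0$. After multiplying~\eqref{eq:product} by
$I_1\cdots I_z$, each term has conditional mean at least $\beta x^{z-1}$.
\end{proof}

The next lemma gives the rate of growth. It uses the generating function itself in place
of its derivative.

\begin{lemma}\label{lem:growth}
Let $\nu>1$, and fix $x\in(\rho,1)$ and $\mu\in(1,\nu)$. There is a deterministic integer
$k\le\log_\mu M+O(1)$ such that the exploration with cap $M$ satisfies
\[
 \Pp\{Z_{t+k}<\infty\mid\cF_t\}\le4x^{Z_t}.
\]
\end{lemma}

\begin{proof}
Since $h(x)<x$ and $h'(1)>\mu$, we can fix $\kappa>1$ and $\theta^*\in(0,1-x)$ with
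\[
 1-h(x)>\kappa(1-x),\qquad 1-h(1-\theta^*)>\mu\theta^*.
\]
For a given step, let $\psi(\theta)=1-\E[(1-\theta)^X\mid\past]$. Lemma~\ref{lem:step}
gives $\psi(1-x)\ge\kappa(1-x)$ and $\psi(\theta^*)\ge\mu\theta^*$. The function $\psi$ is
concave and $\psi(0)=0$, so
\[
 \psi(\theta)\ge g(\theta):=\begin{cases}\mu\theta&(0<\theta\le\theta^*),\\
 \kappa\theta&(\theta^*<\theta\le1-x).\end{cases}
\]
Note that $g<1$. Successive conditioning on the steps of a round now gives
\[
 \E[(1-\theta)^{Z_{s+1}}\mid\cF_s]\le(1-g(\theta))^{Z_s}\qquad(0<\theta\le1-x).
\]
Put $\theta_0=1/M$ and $\theta_{j+1}=g(\theta_j)$, up to the first index $k$ with
$\theta_k>1-x$. Then $k\le\log_\mu M+O(1)$, and $k$ applications of the last inequality
give
\[
 \E[(1-1/M)^{Z_{t+k}}\mid\cF_t]\le(1-\theta_k)^{Z_t}\le x^{Z_t}.
\]
If $Z_{t+k}$ is finite, it is less than $M$, and then $(1-1/M)^{Z_{t+k}}\ge1/4$.
\end{proof}

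\section{Thin neighbourhoods}\label{sec:thin}

We first bound the time for which an exploration can avoid both dying and expanding.

\begin{prop}\label{prop:upper}
Let $\nu>1$, fix $c>\tau_++\tau/2$, and put $T=\lfloor c\log n\rfloor$. The exploration
from a single tail with cap $M$ satisfies $\Pp_H\{0<Z_T<\infty\}=o(1/n)$.
\end{prop}

\begin{proof}
Choose $\beta\in(\hnu,1)$ and $\mu\in(1,\nu)$ with $c>1/\log(1/\beta)+1/(2\log\mu)$. Take
$x$ from Lemma~\ref{lem:drift}(i) and $k$ from Lemma~\ref{lem:growth}, and put $t=T-k$.
Since $\log M\sim\frac12\log n$, we have $\beta^t=o(1/n)$. Now $Z_T>0$ implies $Z_t>0$,
and $V_x(Z_0)=1$. The two lemmas and~\eqref{eq:V} give
\[
 \Pp_H\{0<Z_T<\infty\}\le4\,\E_H\bigl[x^{Z_t}\mathbf 1\{Z_t>0\}\bigr]
 \le4\,\E_H[V_x(Z_t)]\le4\beta^t.\qedhere
\]
\end{proof}

In the rest of this section, $\nu$ may lie on either side of $1$. A \emph{trial} of height
$t$ from a free tail $a$ consists of $t$ rounds of the exploration from $\{a\}$ with cap
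$\omega$. It reveals at most $\omega t$ edges. It \emph{succeeds} if it has no collision
and $0<Z_t<\infty$, and we then call $A_t$ its \emph{top}. Since there is no collision,
induction on $s$ gives the following.

\begin{obs}\label{obs}
After a successful trial, for $1\le s\le t+1$, the set $A_{s-1}$ consists exactly of the
tails of the $s$-th edges of directed walks in $\G$ that start with $a$. In particular,
for $s\le t$ these edges were revealed in the trial.
\end{obs}

Call a constant $c_\pm$ \emph{admissible} if $0<c_\pm<\tau_\pm$ or $c_\pm=0$, and put
$t_\pm=\lfloor c_\pm\log n\rfloor$.

\begin{prop}\label{prop:lower}
For admissible $c_+$ there is $\delta\in(0,1)$ such that a trial of height $t_+$ succeeds
with $\Pp_H$-probability at least $n^{-1+\delta}$.
\end{prop}

\begin{proof}
A trial of height $0$ always succeeds, so let $c_+>0$. Choose $\beta\in(0,\hnu)$ with
$c_+\log(1/\beta)<1$, and take $x$ from Lemma~\ref{lem:drift}(ii). Put
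\[
 Y_s=V_x(Z_s)\,\mathbf 1\{\text{no collision in rounds }1,\dots,s\},\qquad
 \eta=\sup_{z\ge\omega}V_x(z).
\]
Since $\omega\ge\log^2n$, the number $\eta$ decays faster than any power of $n$. Replacing
$V_x(|A_{s+1}|)$ by $V_x(Z_{s+1})$ loses at most $\eta$, so the lemma gives
$\E[Y_{s+1}\mid\cF_s]\ge\beta Y_s-\eta$. As $Y_0=1$ and $\beta<1$,
\[
 \E_H[Y_{t_+}]\ge\beta^{t_+}-t_+\eta\ge\tfrac12\,n^{-c_+\log(1/\beta)}.
\]
The variable $Y_{t_+}$ is at most $1/(1-x)$, and it vanishes unless the trial succeeds.
So any $\delta\in(0,1-c_+\log(1/\beta))$ will do.
\end{proof}

\begin{lemma}\label{lem:trials}
Let $c_+,c_-$ be admissible and let $r=\lceil\log n\rceil$. One can run forward trials of
height $t_+$, followed by backward trials of height $t_-$, revealing at most $n/\log n$
edges, so that exactly $r$ trials of each kind succeed whp and never more than $r$ do.
Let $A$ and $B$ be the unions of the tops of the successful forward and backward trials.
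Then whp $|A|,|B|\ge r$, and all half-edges of $A$ and $B$ are free at the end.
\end{lemma}

\begin{proof}
Take a $\delta$ for which Proposition~\ref{prop:lower} holds in both directions. Run
forward trials one after another, each given all edges revealed before it, and each from a
free tail outside the tops found so far. Stop after $r$ successes or after
$J=\lceil n^{1-\delta/2}\rceil$ trials. Then do the same backwards. In total at most
$J\omega(t_++t_-)\le n^{1-\delta/3}$ edges are revealed, so Proposition~\ref{prop:lower}
applies to every trial. Each phase therefore falls short of $r$ successes with probability
at most $\Pp\{\mathrm{Bin}(J,n^{-1+\delta})<r\}=o(1)$.

A forward trial of positive height uses only its starting tail and tails of nodes it finds
fresh, and its top lies at such nodes. A trial of height $0$ reveals nothing, and its top
is its starting tail. In either case the forward tops are disjoint, and forward trials use
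no tail of an earlier top. The same holds backwards. Finally, each backward step picks a
tail of $A$ with conditional probability at most $2r\omega/m$, so whp none does.
\end{proof}

\section{Distance between two sets of edges}\label{sec:dist}

Let $A$ be a set of tails and $B$ a set of heads. A \emph{walk from $A$ to $B$} is a
directed walk whose first edge has its tail in $A$ and whose last edge has its head in
$B$. Let $\dist(A,B)$ be the least number of edges in such a walk. Deleting the first and
last edges of a shortest one leaves a shortest path between two nodes. Hence
\begin{equation}\label{eq:ends}
 \diam(\G)\ge\dist(A,B)-2\qquad\text{whenever }\dist(A,B)<\infty.
\end{equation}

\subsection{Lower bound by path counting}

A \emph{$k$-chain} is a sequence $(b_1,a_1,\dots,b_k,a_k)$ in which $b_i$ and $a_i$ are a
head and a tail of a node $v_i$, the nodes $v_i$ are distinct, and $a_i$ is paired with
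$b_{i+1}$ for all $i<k$. The interior nodes of a shortest walk with $k+1$ edges give a
$k$-chain. Let $W_k$ be the number of $k$-chains. There are at most $(m\nu_n)^k$ candidate
sequences, and each prescribes $k-1$ edges. So
\begin{equation}\label{eq:chains}
 \E[W_k]\le\frac{(m\nu_n)^k}{(m-k)^{k-1}}\le2m\nu_n^k\qquad(1\le k\le\log^2n).
\end{equation}

\begin{lemma}\label{lem:far}
Let $1<\nu<\infty$ and fix $c\in(0,\tau)$. Reveal at most $n/\log n$ edges by queries,
starting from nothing. On the basis of the answers, choose a set $A$ of free tails and a
set $B$ of free heads, each of size at most $\log^4n$. Then whp $\dist(A,B)>c\log n$.
\end{lemma}

\begin{proof}
Let $H$ be the random set of revealed edges. Clearly
$\Pp_H\{\dist(A,B)=1\}\le2|A||B|/m$. Suppose that $\dist(A,B)=k+1$ with
$1\le k\le c\log n$. Then some $k$-chain, which may use edges of $H$, extends by two
distinct edges $ab_1$ and $a_kb$ with $a\in A$ and $b\in B$. These two edges belong
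neither to $H$ nor to the chain. Given $H$ and the edges of the chain, they are both
present with probability at most $(2/m)^2$. Thus
\[
 \Pp_H\{\dist(A,B)=k+1\}\le\frac{4\log^8n}{m^2}\,\E_H[W_k].
\]
Averaging over $H$ turns $\E_H[W_k]$ into $\E[W_k]$. By~\eqref{eq:chains},
\[
 \Pp\{\dist(A,B)\le c\log n\}\le\frac{8\log^8n}{m}\sum_{0\le k\le c\log n}\nu_n^k
 =n^{-1+c\log\nu+o(1)}=o(1).\qedhere
\]
\end{proof}

\subsection{Upper bound by meeting}

\begin{lemma}\label{lem:meet}
Fix $H$, a set $A$ of free tails and a set $B$ of free heads. Consider the forward
exploration from $A$ and the backward exploration from $B$, each defined separately given
$H$ and with cap $M$. The $\Pp_H$-probability that they expand by times $s$ and $t$
respectively, and yet $\dist(A,B)>s+t+1$, is at most $e^{-M^2/m}$.
\end{lemma}

\begin{proof}
Reveal the edges used by the first exploration up to time $s$, and then those used by the
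second up to time $t$. Suppose that both have expanded, with final sets $A'$ of tails and
$B'$ of heads. If a tail of $A'$ is no longer free, then its edge was revealed by the
backward exploration, and $\dist(A,B)\le s+t$. The same conclusion holds if a head of $B'$
is no longer free. Otherwise, query $M$ tails of $A'$ in turn. Until one of them hits
$B'$, each does so with conditional probability at least $M/m$, and a hit gives
$\dist(A,B)\le s+t+1$. All of them miss with probability at most
$(1-M/m)^M\le e^{-M^2/m}$.
\end{proof}

Since $M^2/m\sim\lambda^{-1}\log^2n$, this bound decays faster than any power of $n$.

\section{Diameter}\label{sec:diam}

We now prove Theorem~\ref{thm:main}.

\subsection{Supercritical: Lower bound}

Fix admissible $c_+,c_-$. Fix $c\in(0,\tau)$ if $\tau>0$, and put $c=0$ otherwise. Run the
trials of Lemma~\ref{lem:trials}, and let $H$ be the set of revealed edges. Whp $A$ and
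$B$ are free and have sizes between $r$ and $r\omega\le\log^4n$. If this fails, replace
both sets by $\emptyset$. We claim that whp
\begin{equation}\label{eq:AB}
 c\log n<\dist(A,B)<\infty .
\end{equation}
The first inequality is Lemma~\ref{lem:far}, or is trivial if $c=0$. For the second,
condition on the trials and apply Lemma~\ref{lem:growth} with $t=0$. The exploration from
$A$ with cap $M$ expands within $O(\log n)$ rounds, except with probability at most
$4x^r=o(1)$. So does the backward exploration from $B$, and Lemma~\ref{lem:meet} gives the
claim.

Let $A^*$ and $B^*$ be the sets of starting half-edges of the successful forward and
backward trials. By Observation~\ref{obs}, any walk from $A$ to $B$ extends to a walk from
$A^*$ to $B^*$, so $\dist(A^*,B^*)<\infty$.

Consider any walk from $A^*$ to $B^*$. Its last edge was not revealed in a forward trial,
because the heads in $B^*$ were free after those trials. By Observation~\ref{obs}, the
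walk thus has more than $t_+$ edges, and edge number $t_++1$ has its tail in $A$. Since
$A$ is free, this edge is not in $H$. By the backward version of the observation, it
therefore precedes the last $t_-$ edges of the walk, and the edge just before those has
its head in $B$. So deleting the first $t_+$ and the last $t_-$ edges leaves a walk from
$A$ to $B$. By~\eqref{eq:ends} and~\eqref{eq:AB}, whp
\[
 \diam(\G)\ge t_++t_-+\dist(A,B)-2\ge(c_++c_-+c)\log n-4 .
\]
The constant $c_++c_-+c$ can be taken arbitrarily close to $\tau_++\tau_-+\tau$.

\subsection{Supercritical: Upper bound}

Fix $\varepsilon>0$ and put $T_\pm=\lfloor(\tau_\pm+\tau/2+\varepsilon)\log n\rfloor$.
Consider the exploration from each single half-edge, with $H=\emptyset$ and cap $M$. By
Proposition~\ref{prop:upper}, Lemma~\ref{lem:meet} and union bounds, whp both of the
following hold.
\begin{enumerate}[(a)]
\item Every forward exploration has $Z_{T_+}\in\{0,\infty\}$, and every backward one has
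$Z_{T_-}\in\{0,\infty\}$.
\item If the explorations from a tail $a$ and a head $b$ expand by times $T_+$ and $T_-$
respectively, then $\dist(\{a\},\{b\})\le T_++T_-+1$.
\end{enumerate}
Assume (a) and (b), and suppose that $v_0v_1\cdots v_L$ is a shortest path from $v_0$ to
$v_L$ with $L>T_++T_-+1$. Let $a$ be its first tail and $b$ its last head, so that
$\dist(\{a\},\{b\})=L$.

For $s\le T_+$, as long as the exploration from $a$ is running, $A_s$ contains the tail by
which the path leaves $v_s$. Indeed, by induction $v_s$ is hit in round $s$. It is fresh
when first hit, because all nodes touched in earlier rounds lie within distance $s-1$ of
$v_0$. Hence $Z_{T_+}>0$, and by~(a) this exploration expands by time $T_+$. Likewise the
exploration from $b$ expands by time $T_-$. This contradicts~(b), so whp
\[
 \diam(\G)\le T_++T_-+1\le(\tau_++\tau_-+\tau+2\varepsilon)\log n+1 .
\]
This proves part~(i).

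\subsection{Subcritical}

Here $\hnu_+=\nu$, so $\tau_+=1/\log(1/\nu)$. Fix $c>\tau_+$ and put
$k=\lceil c\log n\rceil$. If the diameter exceeds $k$, there is a $k$-chain.
By~\eqref{eq:chains}, this has probability at most $2m\nu_n^k=o(1)$.

Conversely, fix $c_+\in(0,\tau_+)$. By Lemma~\ref{lem:trials}, whp some trial of height
$t_+$ succeeds. Let $a$ be its starting tail, and let $b$ be a head revealed in its last
round. Since the sets $A_s$ are disjoint, Observation~\ref{obs} gives
$\dist(\{a\},\{b\})=t_+$. By~\eqref{eq:ends}, $\diam(\G)\ge c_+\log n-3$. This proves
part~(ii).\qed

\section{An application}\label{sec:app}

We end with an example outside the hypotheses of~\cite{CP}. Suppose that $d_v^-=d_v^+$ for
all $v$, and that the degree of a uniform node converges in distribution and in mean to
the law with masses proportional to $k^{-\gamma}$, $k\ge1$, where $2<\gamma\le3$. Then
$\nu=\infty$, and Condition~\ref{cond}(iii) follows from Fatou's lemma. Since
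$h_\pm(0)=0$, we have $\rho_\pm=0$ and $\hnu_\pm=1/\zeta(\gamma-1)$, where $\zeta$ is the
Riemann zeta function. Theorem~\ref{thm:main} gives
\[
 \frac{\diam(\G)}{\log n}\to\frac2{\log\zeta(\gamma-1)}\qquad\text{in probability.}
\]

\end{document}
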